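\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[The optimal test for the $L^1$-Liouville property]{The optimal geometric test for the $L^1$-Liouville property and stochastic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the weakest monotone condition on lengths and volumes that forces a complete Riemannian manifold $M$ to have the $L^1$-Liouville property for positive superharmonic functions, or to be stochastically complete. It is a test on divergent paths, analogous to the extremal length criterion for parabolicity. It holds if and only if either property is shared by all complete manifolds that admit a Lipschitz map to $M$ with bounded concentration of volume. The test can be localized on any domain carrying a nonnegative subharmonic function that vanishes on the boundary. This gives a sharp, curvature free version of Grigor'yan's volume criterion on such domains. We also determine which bounds on the area of spheres imply the two properties, and which radial lower Ricci bounds exclude integrable harmonic functions.
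\end{abstract}

\maketitle

\section{Introduction}

The geometric meaning of parabolicity is completely understood. A Riemannian manifold is parabolic exactly when compact sets have zero capacity, exactly when no flow of finite energy runs to infinity, and exactly when the family of divergent curves has zero modulus; see \cite{Gr99, LS, Tr}. These conditions involve only lengths and volumes, and the usual volume and area criteria follow from them in a few lines.\smallskip

Nothing comparable has been available for two weaker properties. A manifold $M$ is \emph{stochastically complete} if its Brownian motion has infinite lifetime. It is \emph{$L^1$-Liouville} if every nonnegative integrable superharmonic function is constant. A.~Grigor'yan \cite{Gr88} showed that the second property means that the expected lifetime is infinite, so it follows from the first. On a complete manifold, the standard sufficient condition for both is his volume test \cite{Gr86},
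\begin{equation}\label{voltest}
\int^{\infty}\frac{r\,dr}{\log (e+V(r))}=+\infty,\qquad V(r)=\vol B_r .
\end{equation}
This is sharp as a condition on $V$, but it fails even on some parabolic manifolds. The condition $\int^\infty V/V'=+\infty$, which is necessary and sufficient on models, was proposed as a replacement in \cite{Gr99}. C.~B\"ar and G.P.~Bessa \cite{BB} showed that it is not sufficient in general.\smallskip

The two properties were separated in dimension two in \cite{BPS}, and in every dimension by L.F.~Pessoa, S.~Pigola and A.G.~Setti \cite{PPS}. The latter paper asks which geometric conditions are responsible for the $L^1$-Liouville property. Its authors expect them to resemble the conditions for stochastic completeness, but to be needed only on a large enough part of the space. They confirm this for half spaces and complements of horoballs under curvature bounds, and for warped product cones. Later work treats graphs \cite{AS}, and describes the $L^q$-Liouville property by capacities built from the Green's kernel \cite{GPS, HS}.\smallskip

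The question has to be posed with some care. Stochastic completeness is not invariant under bi-Lipschitz changes of the metric \cite{Ly}, and neither is the $L^1$-Liouville property (Example \ref{ex-unstable}). Hence no bi-Lipschitz invariant condition characterizes them on a single manifold. On the other hand, parabolicity and \eqref{voltest} are \emph{monotone}: they survive when lengths are enlarged and volumes are reduced. What can be asked for is the weakest monotone sufficient condition.\smallskip

A simple picture suggests the answer. Given a positive, integrable, superharmonic function $u$, let particles move with velocity $-\nabla\log u$. Their mean travel time is at most a multiple of $\int u$, so they reach infinity in finite time. When a particle has spent energy $a=\int|\dot\gamma|^2dt$, the function $u$, and with it the density of the particles, has dropped by the factor $e^{-a}$. So the manifold must have room for a fast stream of paths to spread out exponentially in their energy. We say that $M$ satisfies the \emph{path test} if there is no such room: for some $0\le f\in L^1(M)$,
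\[
\int_0^T\exp\Big(\int_0^t|\dot\gamma|^2ds\Big)f(\gamma(t))\,dt=+\infty
\]
for every path $\gamma$ that diverges in a finite time $T$.\smallskip

Our main result is that the path test is exactly the condition we are looking for (Theorem \ref{th-main}). If it holds on $M$, then every complete manifold with a Lipschitz map to $M$ that does not concentrate volume is stochastically complete. If it fails, one of these manifolds is not even $L^1$-Liouville. We then localize the test (Theorem \ref{th-local}). A domain carrying a nonnegative subharmonic function of growth $m(r)$, which vanishes on the boundary, makes the whole manifold $L^1$-Liouville as soon as
\[
\int^\infty\frac{r\,dr}{m(r)\log(e+m(r)+V(r))}=+\infty,
\]
where $V$ is now the volume growth of the domain (Theorem \ref{th-localvol}). This confirms the expectation of \cite{PPS} with no assumption on curvature or symmetry. Finally, we find the exact condition on the area of spheres that replaces the one disproved in \cite{BB} (Theorem \ref{th-area}), and the sharp form of P.~Li's theorem \cite{Li} on integrable harmonic functions (Theorem \ref{th-Li}).\smallskip

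Several of the tools have a history. Gradient lines of the Green's function go back to Brelot and Choquet \cite{BC}. Decomposing the Green current into paths, in order to bound integrals of the Green's function from below, is the method of \cite{GHHS} on graphs. The form of the test is modelled on Fuglede's exceptional families of measures \cite{Fu}. The converse uses a duality between test functions and measures on paths, in the spirit of \cite{ADS}, and de Rham's regularization of currents \cite{dR}.\smallskip

The material is arranged as follows.
\begin{itemize}
\item[-] Section \ref{sec-lines} introduces the path test and shows that it implies stochastic completeness.
\item[-] Section \ref{sec-main} proves the converse for the hereditary form of the two properties.
\item[-] Section \ref{sec-local} contains the localized tests, with examples.
\item[-] Section \ref{sec-area} deals with the area of spheres.
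\item[-] Section \ref{sec-sub} applies the same method to integrable subharmonic functions.
\item[-] The Appendix supplies the regularization used in Section \ref{sec-main}.
\end{itemize}

\section{Some potential theory along gradient lines}\label{sec-lines}

Manifolds are smooth, connected and without boundary unless otherwise stated. Completeness is assumed only where it is mentioned. We write $B_r$ for the open ball about a fixed origin. For a locally Lipschitz function $\varphi$, the symbol $|\nabla\varphi|$ denotes the pointwise Lipschitz constant. It is a Borel function, equals the norm of the gradient almost everywhere, and bounds the derivative of $\varphi$ along every Lipschitz curve of unit speed.

We use two standard facts; see \cite{Gr88, Gr99, PPS}.
\begin{itemize}
\item[(F1)] $M$ is not $L^1$-Liouville if and only if it has a minimal positive Green's kernel $G$ and $E(x)=\int_MG(x,y)\,dy$ is finite. In that case $E$ is smooth. This happens whenever some positive function $w$ satisfies $\Delta w\le-1$, and never happens if $M$ is stochastically complete.
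\item[(F2)] If $M$ is stochastically incomplete, there is a smooth $v$ with $0<v\le1$ and $\Delta v=v$. For $0\le\sigma\in C_c^\infty(M)$, $\sigma\not\equiv0$, the minimal positive solution of $u-\Delta u=\sigma$ is smooth and satisfies $\int u\le\int\sigma$.
\end{itemize}

\begin{lemma}\label{lem-u}
If $M$ is not $L^1$-Liouville, there is a smooth $u\in L^1(M)$ with $0<u\le1$ and $\Delta u<0$. In particular, if some domain of $M$ is $L^1$-Liouville, then so is $M$.
\end{lemma}

\begin{proof}
For $0\le\sigma\in C_c^\infty(M)$ the potential $G\sigma$ is smooth and bounded, $\Delta G\sigma=-\sigma$, and $\int G\sigma=\int\sigma E<\infty$. Take $u=\sum\varepsilon_jG\sigma_j$, where the sets $\{\sigma_j>0\}$ cover $M$ and the $\varepsilon_j>0$ are small. The restriction of $u$ to any domain is nonconstant, superharmonic and integrable.
\end{proof}

\subsection{The path test}

A \emph{path} is a locally Lipschitz curve $\gamma:[0,T)\to M$ with $0<T\le\infty$. It is \emph{divergent} if it eventually leaves every compact set. For a Borel function $f:M\to[0,\infty]$ we set
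\[
a_\gamma(t)=\int_0^t|\dot\gamma|^2ds,\qquad I_f(\gamma)=\int_0^Te^{a_\gamma(t)}f(\gamma(t))\,dt .
\]
The same notation is used for curves defined on $[0,T]$.

\begin{definition}
$M$ satisfies the \emph{path test} if there is a Borel function $f\ge0$ with $\int_Mf<\infty$ such that $I_f(\gamma)=\infty$ for every divergent path with $T<\infty$.
\end{definition}

Since $\int_{t_0}^Te^{-a_\gamma}|\dot\gamma|^2dt\le e^{-a_\gamma(t_0)}$, the Cauchy--Schwarz inequality gives, for every Borel $\psi\ge0$,
\begin{equation}\label{cross}
e^{a_\gamma(t_0)}\Big(\int_{t_0}^T\psi(\gamma)|\dot\gamma|\,dt\Big)^2\le I_{\psi^2}(\gamma).
\end{equation}

\begin{example}
Parabolic manifolds satisfy the path test. Choose $\varphi_j\in C_c^\infty(M)$, equal to $1$ on the $j$-th set of a compact exhaustion, with $\int|\nabla\varphi_j|^2\le2^{-j}$. Put $f=\sum|\nabla\varphi_j|^2$. Along a divergent path, all but finitely many $\varphi_j$ drop from $1$ to $0$. By \eqref{cross}, each of them contributes at least $1$ to $I_f(\gamma)$.
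\end{example}

\subsection{Gradient lines}

All our sufficient conditions come from the following estimate for the time that gradient lines spend in a set.

\begin{lemma}\label{lem-lines}
Let $u,v$ be smooth positive functions on an open set $U\subset M$, and assume that $q=u\Delta v-v\Delta u\ge0$. Let $\gamma_x:[0,T_x)\to U$ be the maximal integral curve of $\nabla\log(v/u)$ starting at $x$. Then
\begin{equation}\label{energy}
e^{a_{\gamma_x}(t)}=\frac{(v/u)(\gamma_x(t))}{(v/u)(x)},
\end{equation}
and for every Borel function $h\ge0$,
\begin{equation}\label{occupation}
\int_Uq(x)\int_0^{T_x}h(\gamma_x(t))\,dt\,dx\le\int_Uh\,uv .
\end{equation}
In particular, for every Borel function $f\ge0$,
\begin{equation}\label{If}
\int_Uq(x)\,\frac{v(x)}{u(x)}\,I_f(\gamma_x)\,dx\le\int_Uv^2f .
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $\log(v/u)$ along $\gamma_x$ is $|\dot\gamma_x|^2$, which gives \eqref{energy}. Let $\Phi_t$ be the flow of $\nabla\log(v/u)$ in $U$. Let $j_t(y)$ be the Jacobian of $\Phi_{-t}$ at $y$, defined for $0\le t<T_y^-$. Since $\dive(uv\nabla\log(v/u))=q$, Liouville's formula reads
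\[
\frac{d}{dt}\big[(uv)(\Phi_{-t}y)\,j_t(y)\big]=-q(\Phi_{-t}y)\,j_t(y).
\]
Hence $\int_0^{T_y^-}q(\Phi_{-t}y)j_t(y)\,dt\le(uv)(y)$. Multiply by $h(y)$ and integrate over $U$. Tonelli's theorem and the substitution $y=\Phi_tx$, for each $t$, give \eqref{occupation}. The choice $h=fv/u$ gives \eqref{If}.
\end{proof}

\begin{theorem}\label{th-suff}
A Riemannian manifold satisfying the path test is stochastically complete, and therefore $L^1$-Liouville.
\end{theorem}

\begin{proof}
Let $f$ be as in the path test and suppose that $M$ is stochastically incomplete. Apply Lemma \ref{lem-lines} on $U=M$ to the functions $u,v$ of (F2). Then $q=v\sigma$. By \eqref{occupation} with $h=1$, and by \eqref{If},
\[
\int_Mq(x)T_x\,dx\le\int_Mu<\infty,\qquad\int_Mq(x)\frac{v(x)}{u(x)}I_f(\gamma_x)\,dx\le\int_Mf<\infty .
\]
So there is a point $x$ with $T_x<\infty$ and $I_f(\gamma_x)<\infty$. A maximal integral curve with finite lifetime is divergent, and we have a contradiction.
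\end{proof}

\section{Hereditary $L^1$-Liouville property}\label{sec-main}

We first show that the $L^1$-Liouville property of a single manifold is not determined by its bi-Lipschitz class. As in \cite{BPS}, we use the conformal invariance of the Green's kernel of a surface.

\begin{example}\label{ex-unstable}
On the strip $\rr\times(0,\pi)$ consider the metrics
\[
g_\kappa=\lambda^2(ds^2+\kappa^{-2}d\theta^2),\qquad\lambda=\frac{\cosh s}{\sin\theta\,\log(e/\sin\theta)},\qquad\kappa>0 .
\]
They are mutually bi-Lipschitz. They are complete, because $\lambda\ge1$ and $\lambda(0,\cdot)$ is not integrable near $0$ or $\pi$. The Green's kernel of $g_\kappa$ is that of a flat strip, so away from its pole it is comparable to $e^{-\kappa|s|}\sin\theta$. The integral $\iint e^{-\kappa|s|}\sin\theta\,\lambda^2\,ds\,d\theta$ converges exactly when $\kappa>2$. Thus $g_\kappa$ is $L^1$-Liouville if and only if $\kappa\le2$.
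\end{example}

The next definition makes precise the idea of enlarging lengths and reducing volumes. The dimensions of the two manifolds may differ.

\begin{definition}
A manifold $N$ \emph{lies over} $M$ if there are a Lipschitz map $F:N\to M$ and a constant $C$ such that $\vol_N(F^{-1}(A))\le C\vol_M(A)$ for every Borel set $A\subset M$.
\end{definition}

Examples are bi-Lipschitz changes of the metric, finite coverings, and Riemannian submersions whose fibres have bounded volume. Call a condition on complete manifolds \emph{monotone} if it passes from $M$ to every complete manifold lying over $M$. The volume test \eqref{voltest} is clearly monotone.

\begin{theorem}\label{th-main}
Let $M$ be a complete Riemannian manifold. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ satisfies the path test;
\item[(ii)] every complete manifold lying over $M$ is stochastically complete;
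\item[(iii)] every complete manifold lying over $M$ is $L^1$-Liouville.
\end{itemize}
\end{theorem}

By Lemma \ref{lem-monotone} below, the path test is monotone. The theorem shows that it is implied by every monotone condition that guarantees either of the two properties.

\begin{lemma}\label{lem-monotone}
If $M$ satisfies the path test, so does every complete manifold $N$ lying over $M$.
\end{lemma}

\begin{proof}
Let $F:N\to M$ be $L$-Lipschitz. Adding a positive, continuous, integrable function, we may assume that the test function $f$ of $M$ has a positive lower bound on each compact set. The function $f\circ F$ is integrable on $N$. Let $\gamma$ be a divergent path in $N$ with $T<\infty$. It has infinite length, because $N$ is complete. The path $\tilde\gamma(t)=F(\gamma(t/L^2))$ satisfies $a_{\tilde\gamma}(t)\le a_\gamma(t/L^2)$. So if $\tilde\gamma$ is divergent, then $L^2I_{f\circ F}(\gamma)\ge I_f(\tilde\gamma)=\infty$.

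Otherwise $F\circ\gamma$ visits a compact set $K$ at times arbitrarily close to $T$. Let $K'$ be a compact neighbourhood of $K$. Either $F\circ\gamma$ eventually stays in $K'$, or it crosses from $K$ to $\partial K'$ infinitely often. In both cases $\gamma$ has infinite length inside $F^{-1}(K')$. Applying \eqref{cross} with $\psi$ the indicator function of $F^{-1}(K')$, we again get $I_{f\circ F}(\gamma)=\infty$.
\end{proof}

For the converse we treat the energy as an extra coordinate $a\in\rr$. Paths that cross in $M$ with different energies are then kept apart in $M\times\rr$.

\begin{definition}\label{def-flow}
A \emph{fast flow} over $M$ consists of a smooth vector field $X$ on $M\times\rr$, tangent to the factor $M$, and smooth functions $\beta,\rho\ge0$ on $M\times\rr$, such that
\begin{itemize}
\item[(1)] $|X|^2\le\rho\beta$;
\item[(2)] the \emph{source} $\sigma=\dive_MX+\partial_a\beta$ is nonnegative and not identically zero;
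\item[(3)] $\iint\rho\,dx\,da<\infty$ and $\sup_{x\in M}\int_\rr e^a\rho(x,a)\,da<\infty$;
\item[(4)] $e^{|a|}\beta$ is bounded on $K\times\rr$ for every compact $K\subset M$.
\end{itemize}
\end{definition}

By the Cauchy--Schwarz inequality, (1) is preserved by sums. Hence positive linear combinations of fast flows are fast flows. So are their translates in the variable $a$.

\begin{proposition}\label{prop-flow}
If the complete manifold $M$ does not satisfy the path test, it carries a fast flow with compactly supported source.
\end{proposition}

\begin{proof}
$M$ is noncompact, since it has divergent paths. For integers $R>k\ge1$, let $\Gamma(k,R)$ be the set of Lipschitz curves $\gamma:[0,T]\to M$ with $T\le k$, $\gamma(0)\in B_k$ and $\gamma(T)\notin B_R$. Let $C_c^+$ denote the nonnegative, continuous, compactly supported functions on $M$.\smallskip

\noindent\emph{Step 1. There is $k$ such that, for all $R>k$ and all $f\in C_c^+$,}
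\begin{equation}\label{step1}
\inf_{\gamma\in\Gamma(k,R)}I_f(\gamma)\le2^k\int_Mf .
\end{equation}
Otherwise, after normalizing, for every $k$ there are $R_k$ and $f_k\in C_c^+$ with $\int f_k\le2^{-k}$ and $I_{f_k}\ge1$ on $\Gamma(k,R_k)$. A divergent path with $T<\infty$ has an initial arc in $\Gamma(k,R_k)$ for all large $k$. So $\sum f_k$ verifies the path test, against the assumption. We fix $k$ as in \eqref{step1}.\smallskip

\noindent\emph{Step 2. Separation.} Choose a sequence $(f_i)$ in $C_c^+$ such that every $f\in C_c^+$ lies below members of the sequence whose integrals are arbitrarily close to $\int f$. For fixed $R$, let $\mathcal C\subset\rr^R$ be the convex hull of the vectors $(I_{f_i}(\gamma))_{i\le R}$, $\gamma\in\Gamma(k,R)$. The point $(2^k\int f_i)_{i\le R}$ lies in the closure of $\mathcal C+[0,\infty)^R$. Indeed, a strictly separating linear form would have coefficients $c_i\ge0$, and $\sum c_if_i$ would violate \eqref{step1}.

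Hence there is a finitely supported probability measure on $\Gamma(k,R)$, with expectation $\mathbb E_R$, such that $\mathbb E_RI_{f_i}\le2^k\int f_i+1/R$ for $i\le R$. It follows that
\begin{equation}\label{step2}
\limsup_{R\to\infty}\mathbb E_RI_f\le2^k\int_Mf\qquad\text{for all }f\in C_c^+ .
\end{equation}

\noindent\emph{Step 3. Lifting to $M\times\rr$.} Put $\hat\gamma=(\gamma,a_\gamma)$ and define measures on $M\times\rr$ by
\[
\rho_R=\mathbb E_R\,\hat\gamma_*(dt),\quad X_R=\mathbb E_R\,\hat\gamma_*(\dot\gamma\,dt),\quad\beta_R=\mathbb E_R\,\hat\gamma_*(|\dot\gamma|^2dt),\quad\sigma_R=\mathbb E_R\,\delta_{\hat\gamma(0)} .
\]
They are supported in $M\times[0,\infty)$. The total mass of $\rho_R$ is at most $k$. Since $|\dot\gamma|^2dt=da_\gamma$, a single curve gives $\beta$-mass at most $1$ to each slab $M\times(s,s+1)$. Also $|X_R|\le\lambda\rho_R+\beta_R/(4\lambda)$ for every $\lambda>0$. So a subsequence converges vaguely to Radon measures $\rho,X,\beta,\sigma$, and $\sigma$ is a probability measure on $\bar B_k\times\{0\}$. We claim that
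\begin{itemize}
\item[(a)] $|X|\le\lambda\rho+\beta/(4\lambda)$ for every $\lambda>0$;
\item[(b)] $\int d_M\varphi(X)+\int\partial_a\varphi\,d\beta=-\int\varphi\,d\sigma$ for all $\varphi\in C_c^\infty(M\times\rr)$;
\item[(c)] $\rho(M\times\rr)\le k$, and $\int f(x)e^a\,d\rho\le2^k\int_Mf$ for all $f\in C_c^+$;
\item[(d)] for every $r$ there is $C_r$ such that $\beta(B_r\times(s,s+1))\le C_re^{-s}$ for all $s\in\rr$.
\end{itemize}
Property (a) passes to the limit. If $R$ is large, $\varphi$ vanishes at the endpoint of each $\hat\gamma$, and (b) follows by integrating $\frac{d}{dt}\varphi(\hat\gamma)$. Property (c) follows from \eqref{step2}, because $\int f(x)e^ad\rho_R=\mathbb E_RI_f$.

To prove (d), take $R\ge r+1$ and $f\in C_c^+$ with $f\ge1$ on $B_{r+1}$. Suppose that $\hat\gamma(t_0)\in B_r\times(s,s+1)$ for some $t_0$. After time $t_0$ the curve $\gamma$ has length at least $1$ inside $B_{r+1}$, so $I_f(\gamma)\ge e^s$ by \eqref{cross}. Therefore $\beta_R(B_r\times(s,s+1))\le e^{-s}\,\mathbb E_RI_f$, and (d) follows from \eqref{step2}.

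By Lemma \ref{lem-smooth} in the Appendix, measures satisfying (a)--(d) can be regularized to a fast flow with compactly supported source.
\end{proof}

To build a complete metric from a fast flow, we need it to be nondegenerate.

\begin{lemma}\label{lem-positive}
If $M$ carries a fast flow with compactly supported source, it carries one with $\beta>0$ and $\rho>0$ everywhere, and with the following property. For every compact $K\subset M$ there is $A$ such that
\begin{equation}\label{slow}
\beta\le(1+a^2)\rho\qquad\text{on }K\times\{|a|\ge A\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma(x_0,a_0)>0$ and let $x_1\in M$. Choose a compactly supported vector field $\xi$ on $M$ whose time one map sends $x_1$ to $x_0$. Let $\Theta_t$ be the flow of $\Xi=\xi+\partial_a$. Let $\sigma_t$ be the density of $(\Theta_{-t})_*(\sigma\,dx\,da)$, and put $\tau=\int_0^1\sigma_t\,dt$. Then $\partial_t\sigma_t=\dive(\sigma_t\Xi)$, so $\dive(\tau\Xi)=\sigma_1-\sigma$. The function $\tau$ is smooth and compactly supported, and $\tau(x_1,a_0-1)>0$. Hence
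\[
(X+\tau\xi,\ \beta+\tau,\ \rho+|\xi|^2\tau)
\]
is a fast flow with source $\sigma_1$, and its second entry is positive at $(x_1,a_0-1)$.

Translating in $a$, we obtain countably many fast flows $(X_j,\beta_j,\rho_j)$ such that the sets $\{\beta_j>0\}$ cover $M\times\rr$. Multiply the $j$-th flow by a small positive constant, so that the following are at most $2^{-j}$: its $C^j$ norm on $\bar B_j\times[-j,j]$, the two quantities in (3), and the supremum of $e^{|a|}\beta_j$ on $\bar B_j\times\rr$. The sum is a fast flow $(X,\beta,\rho)$ with $\beta>0$.

Finally, fix a continuous integrable function $\eta:M\to(0,1]$. By (4), the integral $\int e^{|a|}\beta(1+a^2)^{-1}da$ converges locally uniformly in $x$. So there is a smooth $\chi:M\times\rr\to(0,1]$, equal to $1$ for large $|a|$ locally uniformly in $x$, such that
\[
\int_\rr e^{|a|}\frac{\chi\beta}{1+a^2}\,da\le\eta(x).
\]
Indeed, near each point of $M$ one can take $\chi$ independent of $x$, and these choices are patched by a partition of unity on $M$. Replacing $\rho$ by $\rho+\chi\beta/(1+a^2)$ preserves (1)--(4) and gives the remaining properties.
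\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Lemma \ref{lem-monotone} and Theorem \ref{th-suff} show that (i) implies (ii). By (F1), (ii) implies (iii).

Assume that (i) fails, and take the fast flow given by Proposition \ref{prop-flow} and Lemma \ref{lem-positive}. Define a Riemannian metric $g_0$ on $M\times\rr$ by prescribing the norm of covectors:
\[
|\alpha+s\,da|^2_{g_0}=|\alpha|^2+\frac{(\alpha(X)+s\beta)^2}{\rho\beta},\qquad\alpha\in T^*M,\ s\in\rr .
\]
This form is positive definite, since $\beta>0$. By (1) we have $|\alpha|^2_{g_0}\le2|\alpha|^2$, so the projection onto $M$ is $\sqrt2$-Lipschitz. Moreover,
\[
\nabla a=\frac{X+\beta\,\partial_a}{\rho},\qquad|\nabla a|^2=\frac\beta\rho .
\]
A curve of finite $g_0$-length projects into a compact subset of $M$, because $M$ is complete. By \eqref{slow}, the coordinate $a$ is then bounded along the curve. Hence $g_0$ is complete.

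Define a smooth function $\omega>0$ by $\omega\,d\!\vol_{g_0}=e^a\rho\,dx\,da$. Let $N=M\times\rr\times(\rr/\mathbb Z)$, with the metric $g_0+\omega^2d\theta^2$. This manifold is complete, and its volume measure is $e^a\rho\,dx\,da\,d\theta$. By the second part of (3), $N$ lies over $M$. The nonconstant positive function $u=e^{-a}$ satisfies
\[
\Delta_Nu=-\frac{\dive_MX+\partial_a\beta}{e^a\rho}=-\frac{\sigma}{e^a\rho}\le0,\qquad\int_Nu=\iint\rho\,dx\,da<\infty .
\]
So $N$ is not $L^1$-Liouville, and (iii) fails.
\end{proof}

\begin{remark}
Theorem \ref{th-main} characterizes the hereditary form of the two properties. It does not characterize them on a single manifold. By Example \ref{ex-unstable} and \cite{Ly}, no bi-Lipschitz invariant condition can do that. The manifold $N$ in the proof has two more dimensions than $M$. We leave open whether it can be replaced by $M$ itself with a smaller measure.
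\end{remark}

\section{Localized volume conditions for the $L^1$-Liouville property}\label{sec-local}

In this section $\Omega$ is a Riemannian manifold, usually incomplete. It may be a domain in a larger manifold $M$. By Lemma \ref{lem-u}, if $\Omega$ is $L^1$-Liouville then so is $M$, whatever the geometry outside $\Omega$. When $\Omega$ is the interior of a manifold with boundary, its $L^1$-Liouville property is the Dirichlet $L^1$-Liouville property of \cite{PPS}. We measure how large $\Omega$ is by the growth of a subharmonic function.

\subsection{Domains carrying a subharmonic function}

We use the approximation theorem of Greene and Wu \cite{GW}: a continuous, strictly subharmonic function on a Riemannian manifold is a uniform limit of smooth subharmonic functions. It applies to the sum of a continuous subharmonic function and a smooth function with positive Laplacian.

\begin{theorem}\label{th-local}
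Let $v\ge0$, $v\not\equiv0$, be continuous and subharmonic on $\Omega$. Assume that there is a Borel function $f\ge0$ with $\int_\Omega v^2f<\infty$ such that $I_f(\gamma)=\infty$ for every divergent path $\gamma:[0,T)\to\Omega$, $T\le\infty$, satisfying
\[
\inf_tv(\gamma(t))>0\qquad\text{and}\qquad\int_0^T\frac{dt}{v(\gamma(t))}<\infty .
\]
Then $\Omega$ is $L^1$-Liouville.
\end{theorem}

\begin{proof}
Suppose not, and let $u$ be as in Lemma \ref{lem-u}. Choose $\delta>0$ with $4\delta<\sup v$. There is a smooth subharmonic $w$ with $|w-(v-\delta u)|<\delta$. Put $\tilde v=w-2\delta$, so that
\[
v-4\delta<\tilde v<v-\delta .
\]
The open set $U=\{\tilde v>0\}$ is nonempty. On it, $v>\delta$ and $q=u\Delta\tilde v-\tilde v\Delta u>0$. Apply Lemma \ref{lem-lines} to $u$ and $\tilde v$ on $U$. By \eqref{occupation} with $h=1/\tilde v$, and by \eqref{If}, there is $x\in U$ with
\[
\int_0^{T_x}\frac{dt}{\tilde v(\gamma_x(t))}<\infty\qquad\text{and}\qquad I_f(\gamma_x)<\infty .
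\]
Since $\tilde v<v$, this contradicts the assumption once we know that $\gamma_x$ is divergent in $\Omega$.

By \eqref{energy}, $\gamma_x$ lies in the set $\{\tilde v\ge cu\}$, where $c=\tilde v(x)/u(x)>0$. This set is closed in $\Omega$ and contained in $U$. So if $\gamma_x$ is not divergent, it accumulates at a point $p\in U$ as $t\to T_x$. All integral curves starting near $p$ exist for a fixed time, during which they stay in a compact subset of $U$. Hence $T_x=\infty$ and $\int dt/\tilde v(\gamma_x)=\infty$, a contradiction.
\end{proof}

To obtain an integral condition, let $r:\Omega\to[0,\infty)$ be locally Lipschitz with $|\nabla r|\le1$. Assume that
\begin{equation}\label{proper}
\{v\ge\delta,\ r\le R\}\ \text{ is compact for all }\delta,R>0 .
\end{equation}
This holds if $\Omega$ is the interior of a complete manifold with boundary, $r$ is the distance from a point, and $v$ extends continuously by zero to the boundary. Set
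\[
m(R)=\sup_{\{r\le R\}}v,\qquad V(R)=\vol\{v>0,\ r\le R\},\qquad c(R)=\inf_\varphi\int_\Omega v^2|\nabla\varphi|^2 .
\]
The infimum is over locally Lipschitz functions $\varphi$ that equal $1$ on $\{r\le R\}$ and vanish where $r$ is large.

\begin{theorem}\label{th-localvol}
Let $v\ge0$, $v\not\equiv0$, be continuous and subharmonic on $\Omega$, and let $r$ be as above. If
\begin{equation}\label{captest}
\int^\infty\frac{R\,dR}{m(R)\log(e+c(R))}=+\infty,
\end{equation}
then $\Omega$ is $L^1$-Liouville, and so is every manifold containing $\Omega$ as a domain. Condition \eqref{captest} holds whenever
\begin{equation}\label{localvol}
\int^\infty\frac{R\,dR}{m(R)\log(e+m(R)+V(R))}=+\infty .
\end{equation}
\end{theorem}

The proof consists in constructing the test function.

\begin{lemma}\label{lem-dyadic}
If \eqref{captest} holds, there is a Borel function $f\ge0$ with $\int v^2f<\infty$ and the following property. Every path $\gamma$ along which $r$ is unbounded and $I_f(\gamma)<\infty$ satisfies $\int_0^Tdt/v(\gamma)=\infty$.
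\end{lemma}

\begin{proof}
The functions $m$ and $c$ are nondecreasing, and $c$ is finite by \eqref{captest}. Put $m_k=m(2^k)$ and $W_k=e+c(2^k)$, for $k$ so large that $m_k>0$. Then
\begin{equation}\label{series}
\sum_k\frac{4^k}{m_k\log W_k}=\infty .
\end{equation}
Adding to $W_k$ a nondecreasing sequence that tends to infinity slowly enough, we may assume that $W_k\to\infty$ and that \eqref{series} still holds. The sets $J_j=\{k:2^j\le W_k<2^{j+1}\}$ are then finite. If $J_j\ne\emptyset$, choose $\varphi_j$ admissible for $c(2^{\max J_j})$ with $\int v^2|\nabla\varphi_j|^2\le2^{j+1}$. Put
\[
f=\sum_j4^{-j}|\nabla\varphi_j|^2,
\]
so that $\int v^2f<\infty$.

Let $\gamma$ be as in the statement. For large $k$, let $t_k$ be the first time at which $r(\gamma)=2^k$. If $k\in J_j$, then $\varphi_j(\gamma)$ equals $1$ at time $t_k$ and vanishes at some later time. By \eqref{cross},
\[
e^{a_\gamma(t_k)}\le4^jI_f(\gamma)\le W_k^2I_f(\gamma),
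\]
so $a_\gamma(t_k)\le C\log W_k$. On $[t_{k-1},t_k]$ the path has length at least $2^{k-1}$, and therefore
\begin{equation}\label{time}
4^{k-1}\le(t_k-t_{k-1})\,a_\gamma(t_k).
\end{equation}
On the same interval $v(\gamma)\le m_k$. So this interval contributes at least $4^{k-1}/(Cm_k\log W_k)$ to $\int dt/v(\gamma)$, and \eqref{series} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-localvol}]
By \eqref{proper}, $r$ is unbounded along every divergent path with $\inf v(\gamma)>0$. So Lemma \ref{lem-dyadic} verifies the assumption of Theorem \ref{th-local}. For the last assertion, the function $\varphi=\min\{1,(2-r/R)_+\}$ gives $c(R)\le m(2R)^2V(2R)$ for $R\ge1$. Hence \eqref{localvol} implies \eqref{captest}.
\end{proof}

\subsection{Dirichlet hyperbolic domains, horoballs and cones}

A manifold with boundary is \emph{$\D$-parabolic} if every bounded harmonic function vanishing on the boundary is zero. If it is not $\D$-parabolic, the positive or the negative part of such a function is a bounded choice of $v$. Theorem \ref{th-localvol} then gives the following link between the two Dirichlet notions studied in \cite{PPS}.

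\begin{corollary}
A complete manifold with boundary that is not $\D$-parabolic and satisfies \eqref{voltest} is Dirichlet $L^1$-Liouville. Every manifold containing its interior as a domain is $L^1$-Liouville.
\end{corollary}

\begin{example}
Let $M$ be an $n$-dimensional Cartan--Hadamard manifold with sectional curvature at most $-1$, and let $b$ be a Busemann function, so that $\{b\le0\}$ is a horoball. By Laplacian comparison, $v=1-e^{-(n-1)b}$ is subharmonic on $\Omega=\{b>0\}$. It is also positive and bounded there. If $\vol(\Omega\cap B_R)$ satisfies \eqref{voltest}, then every manifold containing $\Omega$ is $L^1$-Liouville. In \cite{PPS} this is proved under a constant lower Ricci bound, which makes the volume growth at most exponential.
\end{example}

\begin{example}
Let $\Omega$ be an $n$-dimensional cone over a smooth relatively compact domain with first Dirichlet eigenvalue $\lambda_1>0$ and positive eigenfunction $\phi$. The function $v=r^\alpha\phi$ is harmonic when $\alpha(\alpha+n-2)=\lambda_1$, and we take $\alpha>0$. Condition \eqref{localvol} becomes $\int^\infty R^{1-\alpha}(\log R)^{-1}dR=\infty$, that is, $\lambda_1\le2n$. This is the exact threshold found in \cite{PPS}, including the borderline case.
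\end{example}

If $m(R)=O(R^\alpha)$ and $\log(e+V(R))=O(R^\mu)$ with $\mu>0$, then \eqref{localvol} holds for $\alpha+\mu\le2$. The same balance of exponents appears in the maximum principles of \cite{PRS}. It cannot be improved.

\begin{example}
Let $0<\mu<2$ and $\alpha>2-\mu$. Choose $\kappa$ with $\mu(2-\mu)<\kappa^2<\mu\alpha$. Consider $\Omega=(r_0,\infty)\times(-\frac\pi2,\frac\pi2)\times\sph^1$ with the metric
\[
dr^2+\kappa^{-2}r^{2-\mu}d\theta^2+e^{2r^\mu}dt^2 .
\]
For constants $p$ and $\eta$, a direct computation gives
\[
\Delta\big(r^p\cos\eta\theta\big)=r^{p+\mu-2}\big(\mu p-\kappa^2\eta^2+O(r^{-\mu})\big)\cos\eta\theta .
\]
Take $r_0$ large. The choice $p=\alpha$, $\eta=1$ shows that $v=(r^\alpha\cos\theta-2r_0^\alpha)_+$ is subharmonic. It satisfies \eqref{proper}, with $m(R)\le R^\alpha$ and $\log(e+V(R))=O(R^\mu)$. The choice $p=2-\mu$, with $\eta<1$ close to $1$, gives a positive function whose Laplacian is bounded above by a negative constant. By (F1), $\Omega$ is not $L^1$-Liouville.
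\end{example}

\section{Area growth vs stochastic completeness}\label{sec-area}

On a complete manifold, take $v\equiv1$ and let $r$ be the distance from the origin. Then $c(R)$ is the capacity of $\bar B_R$, and Lemma \ref{lem-dyadic} gives the following.

\begin{corollary}\label{cor-cap}
A complete manifold satisfies the path test if
\[
\int^\infty\frac{R\,dR}{\log(e+\operatorname{cap}\bar B_R)}=+\infty .
\]
In particular, it does so if \eqref{voltest} holds.
\end{corollary}

It is natural that a capacity can replace the volume, since the arguments of \cite{Gr86, Da} also rest on cut-off functions. The corollary leads to an exact answer to the question of which bounds on the area of spheres are sufficient.

\begin{theorem}\label{th-area}
Let $n\ge2$, let $S:[1,\infty)\to(0,\infty)$ be smooth, and put $c_S(r)=\big(\int_r^\infty dt/S(t)\big)^{-1}\in[0,\infty)$. The following are equivalent:
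\begin{itemize}
\item[(i)] $\displaystyle\int^\infty\frac{r\,dr}{\log(e+c_S(r))}=+\infty$;
\item[(ii)] every complete $n$-manifold with $\operatorname{area}(\partial B_r)\le S(r)$ for $r\ge1$ is stochastically complete;
\item[(iii)] every such manifold is $L^1$-Liouville.
\end{itemize}
\end{theorem}

\begin{proof}
Radial test functions and the co-area formula give $\operatorname{cap}\bar B_r\le c_S(r)$. So (i) implies (ii) by Corollary \ref{cor-cap} and Theorem \ref{th-suff}. By (F1), (ii) implies (iii).

Assume that (i) fails. Then $c_S>0$, and $L=\log(e+c_S)$ is smooth and increasing, with $\int^\infty r\,dr/L<\infty$. For $r\ge2$ define $\Lambda$ by $\Lambda(2)=0$ and
\[
\frac1{\Lambda'(r)}=2\int_{r/2}^\infty\frac{dt}{L(t)}\ \ge\ \frac r{L(r)} .
\]
Since $\Lambda'$ is positive and increasing, $\Lambda\to\infty$ and $\Lambda(r)\le r\Lambda'(r)\le L(r)$. By Tonelli's theorem, $\int^\infty dr/\Lambda'<\infty$. For $r\ge2$ define $s(r)$ by
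\[
\frac1s=\frac1S+\Lambda'e^{-\Lambda}.
\]
Then $s<S$ and $s\le e^\Lambda/\Lambda'$. Extend $s$ to the area function of a smooth $n$-dimensional model manifold, keeping $s\le S$ on $[1,2]$. For $r\ge2$, the Green's kernel of this model with pole at the origin is
\[
Y(r)=\int_r^\infty\frac{dt}{s(t)}=\frac1{c_S(r)}+e^{-\Lambda(r)}\le Ce^{-\Lambda(r)} .
\]
Here we used $1/c_S\le Ce^{-L}$, which holds because $c_S\ge c_S(2)>0$. Hence $\int^\infty Ys\,dr\le C\int^\infty dr/\Lambda'<\infty$. The model is not $L^1$-Liouville, and (iii) fails.
\end{proof}

\section{Integrable subharmonic functions}\label{sec-sub}

P.~Li \cite{Li} proved that nonnegative integrable subharmonic functions are constant on a complete manifold with $\Ric\ge-C(1+r^2)$. Lemma \ref{lem-lines} gives the optimal radial bound, without using the heat kernel.

We need the mean value inequality of Li and Schoen \cite{LiS}. Let $M$ be complete with $\Ric\ge-K(r)^2$ on $B_r$ for all $r$, where $K$ is nondecreasing. There is $C=C(n)$ such that every smooth subharmonic $v\ge0$ satisfies
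\begin{equation}\label{meanvalue}
\sup_{B_R}v\le\frac{e^{C(1+RK(CR))}}{\vol B_R}\int_{B_{2R}}v .
\end{equation}

\begin{theorem}\label{th-Li}
Let $M$ be complete with $\Ric\ge-K(r)^2$ on $B_r$ for all $r$, where $K>0$ is nondecreasing and $\int^\infty dr/K=+\infty$. Then every smooth nonnegative subharmonic function in $L^1(M)$ is constant, and so is every harmonic function in $L^1(M)$.
\end{theorem}

\begin{proof}
Suppose that $w$ is a nonconstant function of either kind. Changing sign in the harmonic case, we may assume that $w$ is positive somewhere. Since $M$ is connected, there is then a point where $w>0$ and $\nabla w\ne0$. Let $\vartheta$ be a smooth function that vanishes on $(-\infty,0]$, with $\vartheta''>0$ and $\vartheta'\le1$ on $(0,\infty)$. The function $v=\vartheta(w)$ is smooth, nonnegative, integrable and subharmonic, and $\Delta v>0$ at that point.

Apply Lemma \ref{lem-lines} on $U=\{v>0\}$ with $u=1$. By \eqref{occupation} with $h=1$, some gradient line $\gamma=\gamma_x$ has $T_x<\infty$. Since $v$ increases along $\gamma$, the line cannot accumulate at $\partial U$, so it is divergent in $M$. Let $t_k$ be the first time at which it reaches $\partial B_{2^k}$. By \eqref{energy} and \eqref{meanvalue}, $a_\gamma(t_k)\le C'2^kK(C2^k)$ for large $k$. Now \eqref{time} gives
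\[
T_x\ge\sum_k\frac{2^k}{4C'K(C2^k)}=\infty,
\]
a contradiction.
\end{proof}

\begin{example}
Let $K>0$ be smooth and nondecreasing, with $\int^\infty dr/K<\infty$. On $\rr\times\sph^1$ take the metric $dr^2+\psi(r)^2d\theta^2$, where $\psi$ is even and $\psi(r)=\exp(-\int_0^rK)$ for large $r$. Outside a compact set the curvature is $K'-K^2\ge-K^2$, evaluated at $|r|$. The function $w(r)=\int_0^rdt/\psi$ is harmonic. For large $r$ we have $\int_r^\infty\psi\le\psi(r)/K(r)$, so
\[
\int_0^\infty w\psi\,dr=\int_0^\infty\frac1{\psi(r)}\int_r^\infty\psi\,dt\,dr<\infty .
\]
Thus $w$ is nonconstant and integrable, and the condition on $K$ in Theorem \ref{th-Li} is sharp.
\end{example}

\section{Appendix}

We complete the proof of Proposition \ref{prop-flow}. Following de Rham \cite{dR}, we average over a family of diffeomorphisms close to the identity. This preserves both the divergence equation and the inequalities.

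\begin{lemma}\label{lem-smooth}
Let $M$ be a complete $n$-manifold. Let $\rho,X,\beta,\sigma$ be Radon measures supported in $M\times[0,\infty)$, where $\rho,\beta\ge0$, the measure $X$ takes values in $TM$, and $\sigma$ is a compactly supported probability measure. If properties {\rm(a)--(d)} in the proof of Proposition \ref{prop-flow} hold, then $M$ carries a fast flow with compactly supported source.
\end{lemma}

\begin{proof}
Embed $M$ properly in some $\rr^p$, and let $\pi$ be the retraction of a tubular neighbourhood onto $M$. For a smooth function $\varepsilon>0$ on $M$ and $|y|\le1$, put
\[
\Psi_y(x)=\pi(x+\varepsilon(x)y).
\]
Using a partition of unity, we can make $\varepsilon+|d\varepsilon|$ smaller than any prescribed positive continuous function. Then all the $\Psi_y$ lie in any prescribed neighbourhood of the identity in the Whitney $C^1$ topology, in which the diffeomorphisms form an open set \cite[Chapter 2]{Hi}. So we may assume that each $\Psi_y$ is a diffeomorphism that moves points by at most $1$, with $|d\Psi_y|\le2$ and $|d\Psi_y^{-1}|\le2$. For each $x$, the map $y\mapsto\Psi_y(x)$ is a submersion.

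Fix a smooth probability density $\zeta(y,s)$ with compact support in $\{|y|<1,\ |s|<1\}$. Push the four measures forward by $(x,a)\mapsto(\Psi_y(x),a+s)$, using $d\Psi_y$ on the values of $X$, and average with respect to $\zeta$. Call the results $\tilde\rho,\tilde X,\tilde\beta,\tilde\sigma$.

By the submersion property and integration along the fibres, each average is obtained by integrating the original measure against a smooth kernel. The kernel is invariant under translations in $a$. It vanishes unless the two points have distance at most $1$ in each factor. Therefore the four averages have smooth densities, they vanish for $a<-1$, and $\tilde\sigma$ is compactly supported with integral $1$. We check the conditions of Definition \ref{def-flow} for $(\tilde X,\tilde\beta,4\tilde\rho)$.

From (a) we get $|\tilde X|\le2\big(\lambda\tilde\rho+\tilde\beta/(4\lambda)\big)$ pointwise, for every $\lambda>0$. Minimizing in $\lambda$ gives $|\tilde X|^2\le4\tilde\rho\tilde\beta$, which is (1). Identity (b) is preserved by each push-forward. So $\dive_M\tilde X+\partial_a\tilde\beta=\tilde\sigma$, which gives (2).

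The mass of $\tilde\rho$ equals that of $\rho$. For $f\in C_c^+$, property (c) and the bound on $d\Psi_y^{-1}$ give
\[
\iint f(x)e^a\tilde\rho\,dx\,da\le e\,2^k\sup_y\int_Mf\circ\Psi_y\le e\,2^{k+n}\int_Mf .
\]
Hence $\int e^a\tilde\rho\,da\le e\,2^{k+n}$ for almost every $x$, and for every $x$ by Fatou's lemma. This is (3).

Finally, for $x\in B_r$ the kernel is bounded uniformly in $a$. So (d) gives
\[
\tilde\beta(x,a)\le C_r'\,\beta\big(B_{r+2}\times(a-2,a+2)\big)\le C_r''e^{-a}.
\]
Since $\tilde\beta=0$ for $a<-1$, this is (4).
\end{proof}

\end{document}
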